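\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate,epigraph}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\dav}{\mathsf{d}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Supp}{\mathrm{Supp}}

\title{Fixed points, coindex and K-stability of Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To an orbit $\prod\mathbb{Z}/m_i\mathbb{Z}$ of a finite abelian $p$-group we attach the number $\sum(m_i-1)$.
We show that a Fano $n$-fold of equivariant coindex $e$ always has an orbit for which this number is at most $e$,
and that it is K-polystable unless it has an orbit for which this number is at most $\frac{n-1}{n+1}e$.
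Arbitrary klt singularities are allowed, and both bounds, rounded down, are attained in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

\setlength{\epigraphwidth}{0.6\textwidth}
\epigraph{A map is not the territory it represents, but, if correct, it has a similar structure to the territory, which accounts for its usefulness.}{\textit{Science and Sanity}, A.~Korzybski, 1933}

A Fano variety admits a K\"ahler--Einstein metric exactly when it is K-polystable, and symmetry has long been a way to verify this property.
The classical arguments, such as those for Fermat hypersurfaces and for intersections of two quadrics \cite{Tian,AGP}, use a large group and an explicit quotient.

Abban, Cheltsov, Kishimoto and Mangolte found that the mere absence of fixed points is often enough.
Condition~$(\mathbf{A})$ of \cite{CTZ} asks for a fixed point for each finite abelian group of automorphisms.
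It is proved in \cite{NullA} that a klt del Pezzo surface violating this condition is K-polystable,
and that the same holds for smooth Fano 3-folds outside eight families.
Parallel statements for varieties without rational points appear in \cite{Pointless}.
For 3-folds the proofs go through the Iskovskikh--Mori--Mukai classification.
They leave open whether there is a general link between fixed points and K-stability, valid for singular varieties and in higher dimension.

Condition~$(\mathbf{A})$ itself is too coarse for this, since $\mathbb{P}^1\times Y$ violates it for every $Y$.
One has to measure how badly it fails.
For a finite abelian $p$-group $Q\simeq\prod_i\mathbb{Z}/m_i\mathbb{Z}$, set
$$
\dav(Q)=\sum_i(m_i-1).
$$
By \cite{Olson}, the number $\dav(Q)+1$ is the Davenport constant of $Q$.
If a finite abelian $p$-group $A$ acts on a variety $X$, and $A_x$ is the stabilizer of a point $x$, set
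$$
\dav(X,A)=\min_{x\in X}\dav(A/A_x).
$$
This number is $0$ if $A$ fixes a point, and is at least $p-1$ otherwise.

\subsection{Main Result}

We show that the coindex limits the failure of Condition~$(\mathbf{A})$, and that Fano varieties which come close to this limit are K-polystable.

\begin{maintheorem}
Let $X$ be a Fano variety of dimension $n\geqslant 2$ with klt singularities, and let $A$ be a finite abelian $p$-group acting on $X$.
Let $H$ be an $A$-linearized ample line bundle such that $-K_X\sim_{\mathbb{Q}}qH$, and set $e=n+1-q$.
Then $\dav(X,A)\leqslant e$. If $X$ is not K-polystable, then
$$
\dav(X,A)\leqslant\frac{n-1}{n+1}\,e.
$$
\end{maintheorem}

\begin{corollary}
\label{cor:coindex}
If $\dav(X,A)=e$, then $X$ is K-polystable.
In particular, $X$ is K-polystable if $e\leqslant p-1$ and $A$ has no fixed point.
\end{corollary}

Here $e=0$ means that $X\simeq\mathbb{P}^n$.
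The corollary puts no restriction on the dimension.
It applies to varieties of large index, where an invariant divisor in $|H|$ makes Tian's criterion useless; see Example~\ref{ex:hypersurfaces}.
At the other extreme, we can always take for $H$ a multiple of $-K_X$, which gives the following.

\begin{corollary}
\label{cor:dimension}
If $\dav(X,A)\geqslant n-1$, then $X$ is K-polystable.
\end{corollary}

For $n=2$ this is the theorem of \cite{NullA} on del Pezzo surfaces, in the case of $p$-groups.
The Main Theorem rests on two results of independent interest. The first one is a fixed point theorem.

\begin{theorem}
\label{thm:orbit}
Let a finite abelian $p$-group $A$ act on a projective variety $X$,
and let $\mathcal{F}$ be an $A$-equivariant coherent sheaf such that $\chi(\mathcal{F})$ is prime to $p$.
Then $\dav(A/A_x)\leqslant\dim\Supp(\mathcal{F})$ for some $x\in\Supp(\mathcal{F})$.
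\end{theorem}

The closest earlier results are due to Haution \cite{Haution} and to Koll\'ar and Zhuang \cite[Proposition~8]{KZ};
see \cite{ELW} for an arithmetic counterpart and \cite{Loginov} for a recent application.
For a smooth projective $n$-fold with $p\nmid\chi(\mathcal{O}_X)$, they give an orbit of length at most $p^{n/(p-1)}$.
Theorem~\ref{thm:orbit} implies this, because $p^a-1\geqslant a(p-1)$.
It also lowers the bound on the exponent of the orbit from $p^{n/(p-1)}$ to $n+1$,
and every group that it allows is really needed (Example~\ref{ex:Fermat}).

The second result says that the center of an optimal destabilizing divisor has a large anticanonical class.

\begin{theorem}
\label{thm:center}
Let $X$ be a klt Fano $n$-fold with $\delta(X)\leqslant 1$, let $E$ be a prime divisor over $X$ that computes $\delta(X)$,
and let $Z$ be its center. Then $Z$ is normal and rationally connected. If $k=\dim Z\geqslant 1$, then
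$$
-K_Z\cdot\big(-K_X\vert_Z\big)^{k-1}\geqslant\frac{k+1}{n+1}\big(-K_X\vert_Z\big)^{k}.
$$
\end{theorem}

This inequality is a relative of the semistability of the canonical extension of the tangent sheaf \cite{DGP}.
For recent algebraic proofs of such semistability results, which also use Harder--Narasimhan filtrations, see \cite{Tangent1,Tangent2}.
The idea of twisting a basis type divisor by its Harder--Narasimhan slopes comes from Codogni and Patakfalvi \cite{CP}.

Let us state the limits of these results.
They apply to a general finite abelian group only through its Sylow subgroups.
For $n=3$ and $q\leqslant 2$ they do not decide the case $\dav(X,A)=1$, in which both K-polystable and K-unstable varieties occur.
So they do not replace the list of exceptions in \cite{NullA}.
The second bound in the Main Theorem is optimal for $q=1$ and for all integers $1\leqslant e<\frac{n+1}{2}$.
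We do not claim that it is optimal for the remaining values of $e$.

\subsection{Plan of the proof}

Section~\ref{sec:prelim} collects what we need from K-stability, and proves two lemmas on coherent sheaves.
In Section~\ref{sec:orbits} we prove Theorem~\ref{thm:orbit}.
As in \cite{Olson}, the computation takes place in a modular group algebra.
We then show that each consecutive root $-1,-2,\ldots$ of a Hilbert polynomial improves the bound by one.
In Section~\ref{sec:Kps} we prove Theorem~\ref{thm:center}, which supplies such roots for a destabilizing center, and we deduce the Main Theorem.
Centers of codimension one need a separate argument.
Section~\ref{sec:examples} contains examples.

We work over $\mathbb{C}$. Fano varieties are assumed to be klt, and group actions need not be faithful.

\section{Preliminary results}
\label{sec:prelim}

Let $X$ be a Fano $n$-fold, and let $F$ be a prime divisor over $X$ with log discrepancy $A_X(F)$. Then
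$$
S(F)=\frac{1}{(-K_X)^n}\int_0^\infty\mathrm{vol}(-K_X-uF)\,du
\qquad\text{and}\qquad
\delta(X)=\inf_F\frac{A_X(F)}{S(F)}.
$$
An $m$-basis type divisor is $\frac{1}{mN}\sum\{s_i=0\}$, where $s_1,\ldots,s_N$ is a basis of $H^0(X,-mK_X)$.
Let $S_m(F)$ be the largest order along $F$ of such a divisor, and let $\delta_m(X)$ be their smallest log canonical threshold.
For sufficiently divisible $m\to\infty$, we have $S_m(F)\to S(F)$ and $\delta_m(X)\to\delta(X)$ by \cite{BJ}.

\begin{theorem}[{\cite[Theorem~1.1]{BLZ}}]
\label{thm:BLZ}
If a prime divisor $E$ over $X$ computes $\delta(X)\leqslant 1$,
then $E$ induces a special test configuration, and its central fiber $X_0$ is a Fano variety with $\delta(X_0)=\delta(X)$.
\end{theorem}

\begin{theorem}[{\cite{LXZ,Zhuang}, cf. \cite[Lemma~4.1]{NullA}}]
\label{thm:invariant}
Let a finite group $G$ act on a Fano variety $X$ that is not K-polystable.
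Then $\delta(X)\leqslant 1$, and $\delta(X)$ is computed by a $G$-invariant prime divisor over $X$.
If $\delta(X)=1$, this divisor can be chosen so that its test configuration is not a product.
\end{theorem}

Let a finite abelian group $A$ act on a projective variety.
A reduced closed subscheme is \emph{$A$-irreducible} if it is invariant and $A$ permutes its components transitively.

\begin{lemma}
\label{lem:devissage}
Every equivariant coherent sheaf has a finite equivariant filtration whose quotients are torsion-free sheaves on $A$-irreducible subschemes.
If two torsion-free equivariant sheaves on an $A$-irreducible subscheme $W$ are equivariantly isomorphic over a dense open subset,
then they have a common equivariant subsheaf such that both quotients are supported in dimension less than $\dim W$.
\end{lemma}

\begin{proof}
Given a non-zero sheaf, let $W$ be the closure of the orbit of an associated point of smallest dimension.
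The subsheaf annihilated by the ideal of $W$ is non-zero, equivariant and torsion-free on $W$.
Pass to the quotient and repeat; the process stops because the sheaf is Noetherian.
For the second assertion, intersect the two sheaves inside their common sheaf of rational sections.
\end{proof}

Let $L$ be an ample line bundle on a normal projective variety $Z$ of dimension $k\geqslant 1$.
We normalize the slope of a torsion-free sheaf by
$$
\mu(\mathcal{Q})=\frac{c_1(\mathcal{Q})\cdot L^{k-1}}{\mathrm{rk}(\mathcal{Q})\,L^k}.
$$

\begin{lemma}
\label{lem:slope}
Let $\mathcal{Q}$ be a slope semistable torsion-free sheaf on $Z$.
Let $W=\bigoplus_{j\geqslant 0}W_j$ be a graded subspace of $\bigoplus H^0(Z,\mathcal{Q}\otimes L^j)$
that is stable under multiplication by a base point free subspace of $H^0(Z,L)$. Then
$$
\mu(\mathcal{Q}\otimes L^m)\dim W_m\geqslant(k+1)\sum_{j<m}\dim W_j.
$$
\end{lemma}

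\begin{proof}
General elements $x_0,\ldots,x_k$ of the given subspace define a finite morphism $\phi\colon Z\to\mathbb{P}^k$.
Set $\mathcal{G}=\phi_*(\mathcal{Q}\otimes L^m)$ and $\mu=\mu(\mathcal{Q}\otimes L^m)$.
Modulo torsion, finite pull-backs and tensor products of semistable sheaves are semistable \cite[\S\S3.1--3.2]{HL}.
The pull-back of the maximal destabilizing subsheaf of $\mathcal{G}$ maps non-trivially to $\mathcal{Q}\otimes L^m$.
Hence all subsheaves of $\mathcal{G}$ have slope at most $\mu$,
and all subsheaves of $\mathrm{Sym}^a\Omega_{\mathbb{P}^k}\otimes\mathcal{G}$ have slope at most $\mu-a\frac{k+1}{k}$.

The sheaf $\mathcal{G}$ is locally free outside codimension two.
On this locus, filter the trivial bundle $W_m\otimes\mathcal{O}$ by the kernels of its maps to the jet bundles of $\mathcal{G}$.
The $a$-th quotient is a subsheaf of $\mathrm{Sym}^a\Omega_{\mathbb{P}^k}\otimes\mathcal{G}$, say of rank $r_a$.
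The degrees of these quotients add up to zero, so
\begin{equation}
\label{eq:jets}
\sum_a ar_a\leqslant\frac{k}{k+1}\,\mu\dim W_m.
\end{equation}

Choose the coordinates so that $[1:0:\cdots:0]$ is a general point.
Near it, set $x_0=1$, trivialize $\phi_*\mathcal{Q}$, and expand elements of $W$ as vectors of power series in $x_1,\ldots,x_k$.
Fix a monomial order that refines the degree.
Then the non-zero elements of $W_j$ have exactly $\dim W_j$ different lowest monomials, and for $j=m$ exactly $r_a$ of them have degree $a$.
Since $x_i^aW_{m-a}\subset W_m$, at least $\dim W_{m-a}$ lowest monomials of $W_m$ are divisible by $x_i^a$.
Summing over $a\geqslant 1$ and $1\leqslant i\leqslant k$, we get $\sum ar_a\geqslant k\sum_{j<m}\dim W_j$.
Now apply \eqref{eq:jets}.
\end{proof}

\section{Small orbits of abelian $p$-groups}
\label{sec:orbits}

\subsection{Projective varieties}

We prove Theorem~\ref{thm:orbit}.
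Replacing $A$ by a group that surjects onto it does not change the orbits.
So we may assume that $A\simeq(\mathbb{Z}/N\mathbb{Z})^r$, where $N$ is a power of $p$.
Let $M$ be the character group of $A$, and let $\mathfrak{m}\subset\mathbb{F}_p[M]$ be the augmentation ideal.
For any basis $\chi_1,\ldots,\chi_r$ of $M$, we have
$$
\mathbb{F}_p[M]=\mathbb{F}_p[s_1,\ldots,s_r]/(s_1^N,\ldots,s_r^N),\qquad s_i=\chi_i-1,
$$
and $\mathfrak{m}^a$ is spanned by the monomials of degree at least $a$.
For an equivariant coherent sheaf $\mathcal{G}$, let $[\mathcal{G}]\in\mathbb{F}_p[M]$ be the class of the virtual representation $\sum(-1)^iH^i(X,\mathcal{G})$.
Then $[\mathcal{G}]\in\mathfrak{m}$ if and only if $p$ divides $\chi(\mathcal{G})$.

Let $Q\subset M$ be a subgroup with invariant factors $m_1\geqslant\cdots\geqslant m_r\geqslant 1$.
Consider the non-decreasing list
$$
\underbrace{\frac{N}{m_1},\ldots,\frac{N}{m_1}}_{m_1-1},\ \ldots,\ \underbrace{\frac{N}{m_r},\ldots,\frac{N}{m_r}}_{m_r-1}
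$$
of length $\dav(Q)$, and let $w_Q(j)$ be the sum of its first $j$ terms.
If $Q'\subset Q$, then $m_i'\leqslant m_i$ for all $i$.
So, for each number, the list of $Q$ has at least as many terms not exceeding it as the list of $Q'$ has. Thus
\begin{equation}
\label{eq:monotone}
w_{Q'}(j)\geqslant w_Q(j)\quad\text{for all}\ j\leqslant\dav(Q').
\end{equation}

For $x\in X$, let $Q_x\subset M$ be the group of characters that are trivial on $A_x$, so that $Q_x\simeq A/A_x$.
Let $\nu$ be the minimum of $\dav(Q_x)$ over $x\in\Supp(\mathcal{F})$.

\begin{lemma}
\label{lem:depth}
Let $0\leqslant k<\nu$.
Let $\mathcal{G}$ be a non-zero equivariant coherent sheaf whose support lies in $\Supp(\mathcal{F})$ and has dimension at most $k$.
Let $Q\subset M$ be a subgroup that contains $Q_x$ for every $x\in\Supp(\mathcal{G})$.
Then $[\mathcal{G}]\in\mathfrak{m}^{w_Q(\nu-k)}$.
\end{lemma}

\begin{proof}
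We use induction on $k$.
By Lemma~\ref{lem:devissage}, we may assume that $\mathcal{G}$ is torsion-free on an $A$-irreducible subscheme $W$.
Let $B$ be the kernel of the action on $W$.
Since $A$ is abelian, $B$ is the stabilizer of a general point of each component.
By \eqref{eq:monotone}, we may assume that $Q$ is the character group of $A/B$.

The group $A/B$ acts generically freely on $W$.
So every $\chi\in Q$ is the character of a semi-invariant rational function on $W$ that is non-zero on all components.
Apply Lemma~\ref{lem:devissage} to $\mathcal{G}$ and $\mathcal{G}\otimes\chi$, and then use the induction hypothesis. For every $\chi\in Q$, we obtain
\begin{equation}
\label{eq:step}
(\chi-1)[\mathcal{G}]=0\ \text{ if } k=0,\qquad
(\chi-1)[\mathcal{G}]\in\mathfrak{m}^{w_Q(\nu-k+1)}\ \text{ if } k>0.
\end{equation}

Choose the basis of $M$ so that $Q$ is generated by the characters $\chi_i^{N/m_i}$. Note that $\chi_i^{N/m_i}-1=s_i^{N/m_i}$.
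Suppose that $[\mathcal{G}]$ contains a monomial $s^\alpha$ of degree $|\alpha|<w_Q(\nu-k)$.
The whole list of $Q$ has sum $\sum_i(N-N/m_i)$, so there is a smallest index $i$ with $\alpha_i<N-N/m_i$.
Then $s_i^{N/m_i}s^\alpha$ is a non-zero monomial of $s_i^{N/m_i}[\mathcal{G}]$.
This contradicts \eqref{eq:step} if $k=0$.

Let $k>0$, and set $j=\sum_{l<i}(m_l-1)$.
The choice of $i$ gives $|\alpha|\geqslant w_Q(j)$, so $j<\nu-k$.
Therefore the term of the list in position $\nu-k+1$ is at least $N/m_i$, and
$$
|\alpha|+\frac{N}{m_i}<w_Q(\nu-k)+\frac{N}{m_i}\leqslant w_Q(\nu-k+1).
$$
This again contradicts \eqref{eq:step}.
\end{proof}

If $\dim\Supp(\mathcal{F})<\nu$, then Lemma~\ref{lem:depth} with $k=\nu-1$ and $Q=M$ gives $[\mathcal{F}]\in\mathfrak{m}$.
This proves Theorem~\ref{thm:orbit}.

\subsection{Polarized varieties}

Let $H$ be an $A$-linearized ample line bundle on $X$.
Let $\mathbf{P}_k$ be the additive group generated by the polynomials $t\mapsto\chi(\mathcal{G}\otimes H^t)$,
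where $\mathcal{G}$ is an equivariant coherent sheaf supported in dimension at most $k$.
Thus $\mathbf{P}_k=0$ for $k<0$.

\begin{corollary}
\label{cor:roots}
Let $\rho>0$. Suppose that some $P\in\mathbf{P}_k$ satisfies $P(0)=1$ and $P(-j)=0$ for all integers $0<j<\rho$.
Then $\dav(X,A)\leqslant k+1-\rho$.
\end{corollary}

\begin{proof}
Since $A$ is abelian, the restriction of $H$ to an $A$-irreducible subscheme has a non-zero semi-invariant rational section.
Twisting a sheaf by a character does not change its Hilbert polynomial.
So Lemma~\ref{lem:devissage} shows that the operator $P(t)\mapsto P(t)-P(t-1)$ maps $\mathbf{P}_i$ to $\mathbf{P}_{i-1}$ for every $i$.
Applying it $\ell=\lceil\rho\rceil-1$ times, we get an element of $\mathbf{P}_{k-\ell}$ whose value at $0$ is $1$.
Hence some equivariant sheaf supported in dimension at most $k-\ell$ has Euler characteristic prime to $p$.
Now apply Theorem~\ref{thm:orbit}.
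\end{proof}

In the setting of the Main Theorem, Kawamata--Viehweg vanishing gives $\chi(\mathcal{O}_X)=1$ and $\chi(H^{-j})=0$ for $0<j<q$.
So $\dav(X,A)\leqslant n+1-q$, which is its first assertion.

\section{K-polystability of Fano varieties without small orbits}
\label{sec:Kps}

In this section, $X$ is a Fano $n$-fold with $\delta=\delta(X)\leqslant 1$.

\begin{proof}[Proof of Theorem~\ref{thm:center}]
Fix a sufficiently divisible $r$, and set $L=-rK_X$ and $N_m=h^0(X,L^m)$.
Let $R_{m,\lambda}$ be the graded pieces of the filtration of $H^0(X,L^m)$ by $\ord_E$.
For the Fano variety $X_0$ of Theorem~\ref{thm:BLZ}, the weight decomposition of $H^0(X_0,-mrK_{X_0})$ is $\bigoplus_{\lambda\geqslant 0}R_{m,\lambda}$.
The ring $\bigoplus_mR_{m,0}$ is the ring of $\mathbb{G}_m$-invariants of a normal domain, and its Proj is $Z$.
Hence $Z$ is normal.
It is dominated by $X_0$, so it is rationally connected by \cite{Zhang}. From now on, let $k\geqslant 1$.

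Let $\mathfrak{a}_\lambda\subset\mathcal{O}_X$ be the valuation ideals of $E$, and set $\mathcal{A}_\lambda=\mathfrak{a}_\lambda/\mathfrak{a}_{\lambda+1}$.
These are torsion-free sheaves on $Z$, and $R_{m,\lambda}\subset H^0(Z,\mathcal{A}_\lambda\otimes L^m)$.
The open subset of $X_0$ where some section of weight zero does not vanish is $U=\mathrm{Spec}_Z\bigoplus\mathcal{A}_\lambda$.
We realize $E$ as the divisor $\mathrm{Proj}_Z\bigoplus\mathcal{A}_\lambda$ on $\mathrm{Proj}_X\bigoplus\mathfrak{a}_\lambda$.
Then $\pi\colon E\to Z$ is a contraction, and $\xi=-E\vert_E$ is $\pi$-ample.
As usual for a degeneration to an orbifold cone (cf. \cite{LiXu}), the map $U\setminus Z\to E$ is a Seifert $\mathbb{G}_m$-bundle whose branch divisor $B$ is the different, and
\begin{equation}
\label{eq:adjunction}
K_E+B\sim_{\mathbb{Q}}-\tfrac{1}{r}L-A_X(E)\xi.
\end{equation}
Here and below we write $L$ also for its pull-backs. Fix $b$ such that $\xi+bL$ is ample.

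\emph{Step 1: slopes.}
For each $\lambda$, the Harder--Narasimhan filtration of $\mathcal{A}_\lambda$ induces a filtration of every $R_{m,\lambda}$.
Take bases adapted to these filtrations, and let $s_1,\ldots,s_{N_m}$ be the resulting basis of $\bigoplus_\lambda R_{m,\lambda}$.
Let $\lambda_i$ be the weight of $s_i$.
Let $\mathcal{E}_i\subset\mathcal{A}_{\lambda_i}\otimes L^m$ be the smallest step of the filtration that contains $s_i$, and let $\mu_i$ be the minimal slope of $\mathcal{E}_i$.

For each Harder--Narasimhan quotient $\mathcal{Q}$ of $\mathcal{A}_\lambda$,
the corresponding subquotients of the spaces $R_{j,\lambda}$, $j\geqslant 0$, form a graded subspace of $\bigoplus H^0(Z,\mathcal{Q}\otimes L^j)$.
It is stable under multiplication by $R_{1,0}$.
Summing the inequality of Lemma~\ref{lem:slope} over all $\lambda$ and $\mathcal{Q}$, we get
\begin{equation}
\label{eq:mean}
\frac{1}{mN_m}\sum_i\mu_i\geqslant\frac{k+1}{mN_m}\sum_{j<m}N_j\ \xrightarrow[m\to\infty]{}\ \frac{k+1}{n+1}.
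\end{equation}

\emph{Step 2: a klt pair.}
Fix a rational number $0<\delta'<\delta$. Take $m$ so large that $\delta_{rm}(X_0)>\delta'$ and
$$
a=A_X(E)-c\sum_i\lambda_i=A_X(E)-\delta'S_{rm}(E)>0,\qquad\text{where }c=\frac{\delta'}{rmN_m}.
$$
The pair $(X_0,c\sum\{s_i=0\})$ is klt.
Hence so is $(E,B+c\sum D_i)$, where $D_i\sim_{\mathbb{Q}}\lambda_i\xi+mL$ is the effective $\mathbb{Q}$-divisor defined by $s_i$.

Let $\Gamma\subset Z$ be the intersection of $k-1$ general members of $|tL|$, with $t\gg 0$.
It is a smooth curve in the smooth locus of $Z$.
By the restriction theorem \cite{Flenner}, the vector bundle $\mathcal{E}_i\vert_\Gamma$ has minimal normalized slope $\mu_i$.
Set $Y=\pi^{-1}(\Gamma)$, and keep the notation for the restrictions of our divisors to $Y$.
By Bertini's theorem, $(Y,B+c\sum D_i)$ is klt.

\emph{Step 3: twisting.}
Take a log resolution $g\colon\widetilde{Y}\to Y$ that also resolves the linear systems over $\Gamma$ defined by the bundles $\mathcal{E}_i\vert_\Gamma$.
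Then $g^*D_i=F_i+M_i$, where $F_i$ and $M_i$ are effective, and $\mathcal{O}_{\widetilde{Y}}(M_i)$ is a quotient line bundle of the pull-back of $\mathcal{E}_i\vert_\Gamma$.
For rational $\varepsilon>0$, the twist of $\mathcal{E}_i\vert_\Gamma$ by $-(\mu_i-\varepsilon)L$ has positive minimal slope, so it is ample.
Therefore $M_i-(\mu_i-\varepsilon)L$ is semiample.
Let $M_i'$ be a general effective $\mathbb{Q}$-divisor in this class, and set
$$
D_i'=g_*(F_i+M_i')\sim_{\mathbb{Q}}\lambda_i\xi+(m-\mu_i+\varepsilon)L.
$$
Then $g^*D_i'=F_i+M_i'$ and $F_i\leqslant g^*D_i$.
So, for a general effective $D'\sim_{\mathbb{Q}}a(\xi+bL)$, the pair $(Y,\Delta)$ with $\Delta=B+c\sum D_i'+D'$ is klt.
By \eqref{eq:adjunction}, the terms in $\xi$ cancel:
$$
K_Y+\Delta\sim_{\mathbb{Q}}\Big((k-1)t-\frac{1-\delta'}{r}-c\sum_i(\mu_i-\varepsilon)+ab\Big)L.
$$
The right-hand side is the pull-back of a $\mathbb{Q}$-divisor on $\Gamma$.
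By the canonical bundle formula \cite[Theorem~0.2]{Ambro2005}, this divisor is $\mathbb{Q}$-linearly equivalent to $K_\Gamma$ plus an effective divisor.
Since $K_\Gamma=(K_Z+(k-1)tL)\vert_\Gamma$, we obtain
$$
\frac{-K_Z\cdot(L\vert_Z)^{k-1}}{(L\vert_Z)^k}\geqslant\frac{1-\delta'}{r}+c\sum_i(\mu_i-\varepsilon)-ab.
$$
Let $\varepsilon\to 0$, then $m\to\infty$, and then $\delta'\to\delta$.
The number $a$ tends to $A_X(E)-\delta S(E)=0$.
By \eqref{eq:mean}, the left-hand side is at least
$$
\frac{1}{r}\Big(1-\delta+\delta\,\frac{k+1}{n+1}\Big)\geqslant\frac{1}{r}\cdot\frac{k+1}{n+1},
$$
which is the required inequality.
\end{proof}

Next we show that divisorial centers which move can be avoided.
The use of a basis adapted to two filtrations at once is taken from \cite{AZ}.

\begin{lemma}
\label{lem:rigid}
Let a finite abelian group $A$ act on $X$, and suppose that $X$ is not K-polystable.
Then $\delta$ is computed by a prime divisor over $X$ whose center $Z$ is $A$-invariant,
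and either $\dim Z\leqslant n-2$, or $Z$ is a divisor with $h^0(\mathcal{O}_X(Z))=1$.
\end{lemma}

\begin{proof}
We may assume that the divisor given by Theorem~\ref{thm:invariant} is a prime divisor $D\subset X$ with $h^0(\mathcal{O}_X(D))\geqslant 2$.
Then $S(D)=1/\delta$.
Since $A$ is abelian, there is an invariant pencil $\mathcal{P}\subset H^0(\mathcal{O}_X(D))$ spanned by the equations of $D$ and of another divisor $D'$.
The divisor $D'$ does not contain $D$.

Let $T$ be the largest number such that $-K_X-TD$ is pseudo-effective.
For rational $t\in[0,T]$, let $V_{m,t}$ be the image of
$$
\mathrm{Sym}^{tm}\mathcal{P}\otimes H^0(X,-mK_X-tmD)\longrightarrow H^0(X,-mK_X).
$$
Let $\mathfrak{c}_t$ be the formal $\frac1m$-th power of its base ideal, which is $A$-invariant.
A small $\mathbb{Q}$-factorialization of $X$ is a Mori dream space \cite{BCHM}.
Hence $T$ is rational, and for every prime divisor $F$ over $X$ the number $\ord_F(\mathfrak{c}_t)$
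does not depend on a sufficiently divisible $m$ and is a continuous function of $t$ on $[0,T]$.

Choose a basis $s_1,\ldots,s_N$ of $H^0(X,-mK_X)$ adapted to the filtrations by multiples of $D$ and of $D'$.
Then $\{s_i=0\}\geqslant a_iD+b_iD'$, where $\sum a_i=\sum b_i=mNS_m(D)$.
So $\prod s_i$ lies in $V_{mN,t}$ for $t=2S_m(D)$.
In the limit we get $T\geqslant 2/\delta$, and for $\mathfrak{c}=\mathfrak{c}_{2/\delta}$ we get
$$
\delta\,\ord_F(\mathfrak{c})\leqslant\delta S(F)\leqslant A_X(F)\quad\text{for every } F.
$$
Thus $(X,\mathfrak{c}^\delta)$ is log canonical, and each of its log canonical places computes $\delta$.

Suppose that $T=2$, so that $\delta=1$.
The numbers $(a_i+b_i)/m$ are at most $2$, and their mean tends to $2$.
Hence $\dim V_{m,t}/N\to 1$ for every $t<2$.
As $-K_X$ is ample, this forces $\ord_F(\mathfrak{c}_t)=0$ for all $F$.
By continuity, $V_{m,2}$ is base point free for sufficiently divisible $m$.
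So $\mathcal{P}$ gives a morphism $X\to\mathbb{P}^1$, and $-K_X-2D$ is semiample and not big.
Let $X\to Y$ be the contraction given by this divisor.
The product map $X\to\mathbb{P}^1\times Y$ is finite.
A general fiber $C$ of $X\to Y$ is therefore a curve, and $2=-K_X\cdot C=2D\cdot C$.
Thus $X\simeq\mathbb{P}^1\times Y$, and $D$ induces a product test configuration.
This contradicts the choice of $D$. We conclude that $T>2$.

For a small rational $\varepsilon>0$, set
$$
\mathfrak{b}=\mathfrak{c}^{\delta(1-\varepsilon)}\cdot\mathfrak{c}_T^{2\varepsilon/T}
\qquad\text{and}\qquad
\gamma=\delta(1-\varepsilon)+\frac{2\varepsilon}{T}<1.
$$
The pencil $\mathcal{P}$ enters $\mathfrak{b}$ with total exponent $2$.
Let $g\colon\widetilde{X}\to X$ be a log resolution of all the linear systems involved; it does not depend on $\varepsilon$.
Let $G_1$ and $G_2$ be general fibers of the morphism $\widetilde{X}\to\mathbb{P}^1$ given by $\mathcal{P}$.

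We claim that $(X,\mathfrak{b})$ is not klt.
Otherwise, taking general members of the other free linear systems, we can write
$$
K_{\widetilde{X}}+B+G_1+G_2\sim_{\mathbb{Q}}(1-\gamma)g^*K_X,
$$
where $B$ has simple normal crossing support, and $\lceil-B\rceil$ is effective and $g$-exceptional.
Kawamata--Viehweg vanishing gives $H^1(\widetilde{X},\lceil-B\rceil-G_1-G_2)=0$.
Then $H^0(\widetilde{X},\lceil-B\rceil)=\mathbb{C}$ surjects onto $H^0(G_1\sqcup G_2,\lceil-B\rceil)$, which has dimension at least two.
This proves the claim.

Let $\theta\leqslant 1$ be the log canonical threshold of $\mathfrak{b}$.
It is determined by finitely many divisors on $\widetilde{X}$.
If $\varepsilon$ is small, those which compute it are log canonical places of $(X,\mathfrak{c}^\delta)$.
Hence so is every log canonical place of $(X,\mathfrak{b}^\theta)$.
Since $\theta\gamma<1$, the latter is a log canonical log Fano pair.
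It therefore has a unique minimal log canonical center $Z$ by \cite[Theorem~6.6]{Ambro2003}.
This center is $A$-invariant, and it is the center of a divisor computing $\delta$.

If $Z$ is a divisor, then $\ord_Z(\mathfrak{c})>0$.
As $\mathcal{P}$ has no fixed components, $Z$ is then a fixed component of the complete linear system $|-mK_X-\frac{2m}{\delta}D|$.
Thus $h^0(\mathcal{O}_X(Z))=1$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The first assertion was proved in Section~\ref{sec:orbits}.
Suppose that $X$ is not K-polystable.
Then $X\not\simeq\mathbb{P}^n$, so $q<n+1$ by the Kobayashi--Ochiai theorem for klt Fano varieties.
Let $Z$ be as in Lemma~\ref{lem:rigid}, and set
$$
k=\dim Z,\qquad\rho=\frac{k+1}{n+1}\,q.
$$
Take an equivariant resolution $f\colon\widetilde{Z}\to Z$, and set $P(t)=\chi(\widetilde{Z},f^*H^t)$.
The sheaves $R^if_*\mathcal{O}_{\widetilde{Z}}$ are equivariant, so $P\in\mathbf{P}_k$.
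Also $P(0)=1$, because $Z$ is rationally connected.

Let $j$ be an integer with $0<j<\rho$; this forces $k\geqslant 1$.
Theorem~\ref{thm:center} gives $(K_Z+jH\vert_Z)\cdot(H\vert_Z)^{k-1}<0$.
By Serre duality and Kawamata--Viehweg vanishing,
$$
P(-j)=(-1)^kh^0\big(\widetilde{Z},K_{\widetilde{Z}}+jf^*H\big)=0.
$$
If $k\leqslant n-2$, then Corollary~\ref{cor:roots} gives
$$
\dav(X,A)\leqslant k+1-\rho=\frac{k+1}{n+1}\,e\leqslant\frac{n-1}{n+1}\,e.
$$

It remains to treat the case when $Z$ is a divisor with $h^0(\mathcal{O}_X(Z))=1$ and $S(Z)=1/\delta\geqslant 1$.
Let $\sigma\colon X'\to X$ be the small modification on which the strict transform $Z'$ is $\mathbb{Q}$-Cartier and $\sigma$-ample \cite{BCHM}.
Some $m$-basis type divisor contains $S_m(Z)Z$.
So, for every prime divisor $F$ over $X$, we have
$$
S(Z)\,\ord_F(Z')\leqslant S(F)\leqslant S(Z)A_X(F),
$$
which means that $(X',Z')$ is log canonical.
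Let $j$ be an integer with $0\leqslant j<q$, and let $\varepsilon>0$ be small.
Then $(X',(1-\varepsilon)Z')$ is klt, and
$$
Z'-j\sigma^*H-\big(K_{X'}+(1-\varepsilon)Z'\big)\sim_{\mathbb{Q}}(q-j)\sigma^*H+\varepsilon Z'
$$
is ample. By Kawamata--Viehweg vanishing on $X'$ and for $\sigma$, the sheaf $\mathcal{O}_X(Z)\otimes H^{-j}$ has no higher cohomology.
For $j\geqslant 1$ it has no sections either, since otherwise
$$
S(Z)\leqslant\int_0^q\Big(1-\frac{u}{q}\Big)^ndu=\frac{q}{n+1}<1.
$$

Let $P'$ be the Hilbert polynomial of the equivariant sheaf $\mathcal{N}=\mathcal{O}_X(Z)/\mathcal{O}_X$.
We have shown that $P'(-j)=0$ for all integers $0\leqslant j<q$.
The sheaf $\mathcal{N}$ has rank one on $Z$, and it has a non-zero semi-invariant rational section.
So, after a twist by a character, it is equivariantly isomorphic to $\mathcal{O}_Z$ over a dense open subset.
By Lemma~\ref{lem:devissage}, we have $P-P'\in\mathbf{P}_{n-2}$.
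This polynomial takes the value $1$ at $0$, and it vanishes at $-j$ for $0<j<\rho$.
Corollary~\ref{cor:roots} now gives
$$
\dav(X,A)\leqslant n-1-\frac{n}{n+1}\,q<\frac{n-1}{n+1}\,e,
$$
which completes the proof.
\end{proof}

\section{Examples of Fano varieties without small orbits}
\label{sec:examples}

\subsection{K-unstable Fano varieties}

The following examples attain the integer part of $\frac{n-1}{n+1}e$.

\begin{example}
Let $X=\mathbb{F}_1\times(\mathbb{P}^1)^{n-2}$ and $H=-K_X$, so that $e=n$.
Let $A$ be the product of $n-2$ Klein four-groups, each acting faithfully on its own factor $\mathbb{P}^1$.
Then $X$ is K-unstable, and $\dav(X,A)=n-2=\lfloor\frac{n-1}{n+1}e\rfloor$.
For $n=3$ this is the first of the eight exceptions in \cite{NullA}.
\end{example}

\begin{example}
Let $e$ be an integer with $1\leqslant e<\frac{n+1}{2}$.
Choose linear forms $\ell_0,\ldots,\ell_{n+e}$ on $\mathbb{P}^n$ that are general subject to $\ell_0+\ell_1+\ell_2=0$.
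They embed $\mathbb{P}^n$ in $\mathbb{P}^{n+e}$.
Let $X$ be the preimage of this subspace under the map that squares all coordinates,
and let $A=(\mathbb{Z}/2\mathbb{Z})^{n+e+1}$ act by sign changes.
Then $X$ is a complete intersection of $e$ quadrics, and it is a crepant cover of the klt pair $(\mathbb{P}^n,\frac12\sum\{\ell_i=0\})$.
So $X$ is a Fano variety, and $q=n+1-e$ for $H=\mathcal{O}_X(1)$.

With respect to this pair, the blowup of $\{\ell_0=\ell_1=0\}$ has log discrepancy $\frac12$ and $S$-invariant $\frac{q}{n+1}>\frac12$.
Hence $X$ is K-unstable.
At most $n+1$ of the forms vanish at any point, so every point of $X$ has at least $e$ non-zero coordinates.
This gives $\dav(X,A)\geqslant e-1=\lfloor\frac{n-1}{n+1}e\rfloor$.
\end{example}

\subsection{K-polystable Fano varieties}

\begin{example}
\label{ex:Fermat}
Let $Q=\prod\mathbb{Z}/m_i\mathbb{Z}$ be any non-trivial finite abelian $p$-group, with all $m_i>1$.
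Let $Y_i\subset\mathbb{P}^{m_i}$ be the Fermat hypersurface of degree $m_i$, with the diagonal action of $A_i=(\mathbb{Z}/m_i\mathbb{Z})^{m_i+1}$.
A point of $Y_i$ has $s\geqslant 2$ non-zero coordinates, and its orbit is $(\mathbb{Z}/m_i\mathbb{Z})^{s-1}$.
Set $X=\prod Y_i$ and $A=\prod A_i$.
Then $X$ is a smooth Fano variety of dimension $\dav(Q)$, every orbit surjects onto $Q$, and $Q$ itself is an orbit.
So no group can be removed from the conclusion of Theorem~\ref{thm:orbit}.
\end{example}

\begin{example}
\label{ex:hypersurfaces}
Let $m$ be a power of $p$ with $2\leqslant m\leqslant n+1$.
Let an abelian group $A$ of exponent $m$ act on the coordinates of $\mathbb{P}^{n+1}$ by characters $\chi_0,\ldots,\chi_{n+1}$
such that $\chi_i/\chi_j$ has order $m$ whenever $i\neq j$.
For $m=p$ this only means that the characters are distinct. Let
$$
X=\big\{x_0^m+\cdots+x_{n+1}^m+f=0\big\},
$$
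where $f$ is any linear combination of the other $A$-invariant monomials of degree $m$.
Every point of $X$ has at least two non-zero coordinates, so every orbit surjects onto $\mathbb{Z}/m\mathbb{Z}$.
Since $e=m-1$ for $H=\mathcal{O}_X(1)$, Corollary~\ref{cor:coindex} shows that every klt member of this family is K-polystable, whether or not it is smooth.
For $f=0$ we recover the theorem of Tian on Fermat hypersurfaces \cite{Tian}, in prime power degree.
\end{example}

\end{document}
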